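\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The Regularity Threshold for Point Source Identification in Subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular, on the H\"older scale, the diffusion matrix of a three-dimensional medium must be for point sources to be identifiable. If it is Lipschitz, then \textit{a posteriori} data on any open set determine the locations, the strengths and the initial condition. If it is only H\"older continuous of every order below one, this can fail. We construct a time-independent medium, whose density vanishes at two points, in which the Green functions with two different poles coincide outside a prescribed open set at every frequency. Sources at these poles give the same exterior data for every strength, every fractional order and every observation time, starting from zero initial data. The density can be made uniformly positive by allowing either two points of discontinuity or a nonzero initial condition. The construction uses an eigenfunction whose nodal lines reconnect infinitely often under a H\"older continuous flow.\\
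\textbf{Keywords}: subdiffusion, point source identification, nonuniqueness, H\"older coefficients, unique continuation
\end{abstract}

\section{Introduction}

This paper concerns the identification of point sources in media of low regularity. Let $\Omega\subset\R^d$ ($d=2,3$) be a bounded domain with a $C^2$ boundary, and let
\[
\A u:=-\dv(a\nabla u).
\]
A \emph{medium} is a pair $(a,\rho)$, where $a\in L^\infty(\Omega;\R^{d\times d})$ is symmetric and uniformly elliptic, and $\rho\in L^\infty(\Omega)$ is positive almost everywhere. We write $C^{1-}:=\bigcap_{\gamma<1}C^{0,\gamma}$. For $\alpha\in(0,1)$, the Caputo derivative is
\[
\partial_t^\alpha u=\frac{1}{\Gamma(1-\alpha)}\,\partial_t\int_0^t(t-\tau)^{-\alpha}(u(\tau)-u(0))\,\d\tau ,
\]
and $\partial_t^1=\partial_t$. Given distinct points $x_k\in\Omega$ and strengths $\lambda_k\in L^2(0,T)$, consider
\begin{equation}\label{ibvp}
\left\{\begin{aligned}
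\rho\,\partial_t^\alpha u+\A u&=\sum_{k=1}^N\lambda_k(t)\delta_{x_k}, &&\mbox{in }\Omega\times(0,T),\\
u&=0,&&\mbox{on }\partial\Omega\times(0,T),\\
u&=u_0,&&\mbox{in }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
This is a standard model for a pollutant released into an aquifer. The inverse problem asks for the positions and strengths of the sources, given the concentration $u$ away from them.

Huang, Jin, Kian, Sadaka and Zhou \cite{HJKSZ} proved that, for smooth $a$ and $\rho$ and $\alpha<1$, the values of $u$ on $\omega\times(T-\epsilon,T)$ determine the sources and $u_0$. Here the open set $\omega$ and the number $\epsilon$ may be arbitrarily small. Aquifers are not smooth, so it is natural to ask how much regularity is needed. Elliptic unique continuation can fail below the Lipschitz class when $d=3$, but this does not answer the question. An elliptic counterexample concerns one value of the spectral parameter. A source that starts from zero initial data excites all values, and hiding it requires a cancellation at each of them in one fixed medium.

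Our main result is that such a cancellation can occur. Let $G_{x,z}$ denote the Dirichlet Green function of $\A+z\rho$ with pole $x$. In the next two theorems $d=3$, and the following data are arbitrary: a smooth medium $(a^0,\rho^0)$ with $\rho^0>0$ on $\overline\Omega$, a connected open set $O\Subset\Omega$, and two distinct points $x_1,x_2\in O$.

\begin{theorem}\label{t1}
For each of the following two conditions there are a set $S\subset O\setminus\{x_1,x_2\}$ of two points and a medium $(a,\rho)$, equal to $(a^0,\rho^0)$ outside $O$, that satisfy it:
\begin{itemize}
\item[{\rm(i)}] $a,\rho\in C^{1-}(\overline\Omega)$, and $\rho>0$ on $\overline\Omega\setminus S$;
\item[{\rm(ii)}] $a,\rho\in C^{1-}_{\rm loc}(\overline\Omega\setminus S)$, and $\inf\rho>0$.
\end{itemize}
In both cases the medium can be chosen so that
\begin{equation}\label{green}
G_{x_1,z}=G_{x_2,z}\quad\mbox{in }\Omega\setminus O,\quad\mbox{for all }z\ge0 .
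\end{equation}
Consequently, for all $\alpha\in(0,1]$, $T>0$ and $\lambda\in L^2(0,T)$, the solutions $u_1,u_2$ of \eqref{ibvp} with $u_0=0$ and sources $\lambda\delta_{x_1}$, $\lambda\delta_{x_2}$ coincide in $(\Omega\setminus O)\times(0,T)$.
\end{theorem}

When the initial condition is unknown, as in \cite{HJKSZ}, no exceptional points are needed. Below $E_{\alpha,\beta}$ is the Mittag-Leffler function.

\begin{theorem}\label{t2}
There are a medium $(a,\rho)$, equal to $(a^0,\rho^0)$ outside $O$, with $a,\rho\in C^{1-}(\overline\Omega)$ and $\inf\rho>0$, and a function $u_0\in H^1_0(\Omega)$, with the following property. Let $\alpha\in(0,1)$, $T>0$ and $\lambda(t)=E_{\alpha,1}(t^\alpha)-1$. Then the solution of \eqref{ibvp} with source $\lambda\delta_{x_1}$ and initial value $u_0$ coincides in $(\Omega\setminus O)\times(0,T)$ with the solution with source $\lambda\delta_{x_2}$ and initial value $0$.
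\end{theorem}

This example meets every hypothesis of \cite[Theorem 1.1]{HJKSZ} other than the smoothness of $a$ and $\rho$. The third theorem shows that in Theorems \ref{t1} and \ref{t2} the matrix $a$ cannot be Lipschitz.

\begin{theorem}\label{t3}
Let $d\in\{2,3\}$ and $\alpha\in(0,1)$, and let $(a,\rho)$ be a medium with $a$ Lipschitz. For $i=1,2$, let $u_i$ solve \eqref{ibvp} with initial value $u_0^i\in L^2(\Omega;\rho\,\d x)$, distinct points $x^i_k$ and nonzero strengths $\lambda_k^i\in L^2(0,T)$, $1\le k\le N_i$. Let $\omega\subset\Omega$ be a nonempty open set containing none of these points, and let $\epsilon\in(0,T)$. If
\[
u_1=u_2\quad\mbox{in }\omega\times(T-\epsilon,T),
\]
then $u_0^1=u_0^2$, $N_1=N_2$, and the pairs $(x_k^i,\lambda_k^i)$ agree up to relabelling.

If $u_0^1=u_0^2$ is known in advance, the Lipschitz condition can be replaced by the weak unique continuation property for $\A$. In particular, it can then be dropped when $d=2$.
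\end{theorem}

Thus the H\"older exponent one is the threshold in dimension three. One case is left open: zero initial data in a medium that is H\"older continuous everywhere and also has $\inf\rho>0$; see Remark \ref{rmk:open}.

Point sources in diffusion have been studied mainly for regular coefficients; see \cite{EH,HJKSZ} for uniqueness and \cite{QY} for stability. Counterexamples to unique continuation for H\"older matrices are due to Pli\'s \cite{Plis}, Miller \cite{Miller} and Mandache \cite{Mandache}, and Filonov \cite{Filonov} obtained a compactly supported eigenfunction. See \cite{KLP} for a recent account and \cite{Jeznach} for positive results close to the Lipschitz class. Scalar $C^{0,1/2}$ coefficients do have unique continuation \cite{Liu}, so by Theorem \ref{t3} the matrix in Theorem \ref{t1}(i) cannot be scalar. Sources with compactly supported static potentials also underlie the recent counterexamples to Calder\'on's problem for discontinuous conductivities \cite{OpenAI,CJLT}. All these counterexamples are at a fixed frequency. To our knowledge, no cancellation of point sources at every frequency was known in a H\"older medium.

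We look for solutions $f(s(x))g(x)$ in which only the profile $f$ depends on $z$. This is a variant of the progressing wave ansatz of Friedlander \cite{Friedlander}. It requires $g$ to be an eigenfunction on each level set of $s$, and $g^2$ to be transported from one level set to the next. We arrange that $g$ has opposite signs at the two sources and that its frequency tends to infinity as $s$ approaches a finite value. The alternation of Fourier modes on a torus is taken from Pli\'s and Miller. Refining a pattern infinitely often in finite time by a flow is familiar from transport theory \cite{Depauw,ACM}. The new point is to do both at once with H\"older coefficients, although the nodal lines of $g$ must reconnect at every stage.

The paper has the following structure. Section \ref{sec:direct} defines solutions in rough media. Section \ref{sec:medium} constructs the medium, and Section \ref{sec:proof} proves the three theorems. The letter $c$ stands for positive constants whose values may vary.

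\section{Analysis of the direct problem}\label{sec:direct}

Let $H=L^2(\Omega;\rho\,\d x)$, with pairing $(u,v)=\int_\Omega uv\rho\,\d x$. Since $H^1_0(\Omega)$ embeds compactly and densely in $H$, there is a real orthonormal basis $\{\varphi_j\}\subset H_0^1(\Omega)$ of $H$ with $\A\varphi_j=\mu_j\rho\varphi_j$ and $0<\mu_j\to\infty$.

We use the following standard facts for $d\le3$ \cite{LSW}, \cite[Chapter 8]{GT}. For $v\in L^2(\Omega)$, the Dirichlet solution $\A^{-1}v$ is bounded and continuous, and
\[
(\A^{-1}v)(x)=\int_\Omega G_xv .
\]
Here the Green function $G_x$ belongs to $L^2(\Omega)$ and tends to $+\infty$ at $x$. Away from $x$ it is a bounded $H^1_{\rm loc}$ solution of $\A G_x=0$. In particular $(G_x,\varphi_j)=\varphi_j(x)/\mu_j$, so this sequence is square summable. Hence
\[
G_{x,z}=\sum_j\frac{\varphi_j(x)}{\mu_j+z}\varphi_j,\qquad
\mathcal R_zv=\sum_j\frac{(v,\varphi_j)}{\mu_j+z}\varphi_j\quad(v\in H)
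\]
are meromorphic $H$-valued functions of $z$.

\begin{defn}
A function $u\in L^2(0,T;H)$ is a solution of \eqref{ibvp} if each coefficient $y_j=(u,\varphi_j)$ solves
\[
\partial_t^\alpha y_j+\mu_jy_j=\sum_k\lambda_k\varphi_j(x_k),\qquad y_j(0)=(u_0,\varphi_j).
\]
\end{defn}

This is the transposition identity of \cite{HJKSZ} tested against products of $\varphi_j$ with functions of $t$. The two notions therefore agree for smooth media.

\begin{proposition}\label{p:direct}
For $\alpha\in(0,1]$ and $u_0\in H$, problem \eqref{ibvp} has a unique solution. If the $\lambda_k$ are extended by zero, it extends to an element of $L^\infty(\R_+;H)+L^2(\R_+;H)$ with Laplace transform
\begin{equation}\label{laplace}
\widehat u(p)=p^{\alpha-1}\mathcal R_{p^\alpha}u_0+\sum_k\widehat\lambda_k(p)G_{x_k,p^\alpha},\qquad \Re p>0 .
\end{equation}
\end{proposition}
\begin{proof}
The scalar equations have the unique solutions \cite{Jin}
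\[
y_j=E_{\alpha,1}(-\mu_jt^\alpha)(u_0,\varphi_j)+\sum_k\varphi_j(x_k)\,\big(t^{\alpha-1}E_{\alpha,\alpha}(-\mu_jt^\alpha)\big)*\lambda_k .
\]
The first Mittag-Leffler factor lies in $[0,1]$. The convolution kernel is nonnegative and has Laplace transform $(p^\alpha+\mu_j)^{-1}$, so its $L^1(\R_+)$ norm is $1/\mu_j$. Young's inequality gives the convergence of the series, and \eqref{laplace} follows termwise.
\end{proof}

\section{Construction of the medium}\label{sec:medium}

Let $\T=\R/2\pi\mathbb Z$. We write points of $\R^2\times\T$ as $(x',y)$, with polar coordinates $(r,\beta)$ for $x'$. The sources are placed at $P_\pm=(0,\pm\frac\pi2)$. For a number $r_\infty>4$ fixed below, consider the solid tori
\[
D=\{r<r_\infty\},\qquad M=\{r<r_\infty+1\}.
\]

\subsection{Separated solutions}

At first we allow a potential $q+\dv F$, with $q$ and $F$ bounded; it is removed in Section \ref{ssec:remove}. Set
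\[
B(u,\zeta)=\int_M\big(a\nabla u\cdot\nabla\zeta+qu\zeta-F\cdot\nabla(u\zeta)\big)\,\d x .
\]
We shall construct a Lipschitz function $s:D\to[0,L)$ with $s(P_\pm)=0$, a function $g\in W^{1,1}_{\rm loc}(D)$, and a locally bounded function $U$ on $[0,L)$, such that
\begin{gather}
\rho=a\nabla s\cdot\nabla s,\qquad \dv(g\,a\nabla s)+a\nabla s\cdot\nabla g=0\quad\mbox{in }D,\label{transport}\\
B(g,\zeta)=\zeta(P_+)-\zeta(P_-)+\int_DU(s)\rho g\zeta\,\d x\label{eigen}
\end{gather}
for all Lipschitz $\zeta$ with compact support in $D$. The second equation in \eqref{transport} is $\dv(g^2a\nabla s)=0$ divided by $g$.

\begin{lemma}\label{l:sep}
If \eqref{transport} and \eqref{eigen} hold, then for $f\in W^{2,\infty}_{\rm loc}([0,L))$ and $\zeta$ as above,
\[
B(f(s)g,\zeta)=f(0)\big(\zeta(P_+)-\zeta(P_-)\big)+\int_D(Uf-f'')(s)\rho g\zeta\,\d x .
\]
\end{lemma}
\begin{proof}
The potential terms cancel in the difference
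\[
B(f(s)g,\zeta)-B(g,f(s)\zeta)=\int_Df'(s)\big(g\,a\nabla s\cdot\nabla\zeta-\zeta\,a\nabla s\cdot\nabla g\big)\,\d x .
\]
Testing \eqref{transport} with $f'(s)\zeta$ shows that this equals $-\int_Df''(s)\rho g\zeta\,\d x$. Now apply \eqref{eigen} to $f(s)\zeta$.
\end{proof}

\subsection{A transported eigenfunction}

The next lemma carries $\cos\xi$ into $\cos\eta$ through eigenfunctions on $\T^2$. In it, $\nabla$ and $\dv$ act on $(\xi,\eta)$.

\begin{lemma}\label{l:flow}
There are a smooth function $\theta$ on $[0,1]$ and a vector field $v:[0,1]\times\T^2\to\R^2$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] $\theta=0$ on $[0,\frac14]$, $\theta=\frac\pi2$ on $[\frac34,1]$, and $v=0$ for $\tau$ in these intervals.
\item[{\rm(b)}] The function $\E(\tau,\xi,\eta)=\cos\theta(\tau)\cos\xi+\sin\theta(\tau)\cos\eta$ satisfies
\[
\partial_\tau\E^2+\dv(\E^2v)=0 .
\]
\item[{\rm(c)}] $v$ is continuous, $\partial_\tau v$ and $v\dv v$ are bounded, and $\sup_\tau\|\nabla v(\tau)\|_{L^p(\T^2)}<\infty$ for every $p<\infty$. In particular $v\in C^{1-}$.
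\end{itemize}
\end{lemma}
\begin{proof}
We first use $\nu=\tan\theta\in[0,1)$ as the parameter and work on $Q=[0,\pi]^2$. Put
\[
P=\cos\xi+\nu\cos\eta,\qquad n=\frac{P^2}{1+\nu^2}.
\]
The nodal line is $\xi=\xi_0(\nu,\eta)\in(0,\pi)$, where $\cos\xi_0=-\nu\cos\eta$. Let $\sigma=\sin\xi_0$. Then $\sigma^2\ge\max(1-\nu,\sin^2\eta)$, and implicit differentiation gives
\begin{equation}\label{xi0}
|\partial_\eta\xi_0|\le1,\qquad|\partial_\nu\xi_0|+|\partial^2_\eta\xi_0|\le c\sigma^{-1},\qquad|\partial_\nu\partial_\eta\xi_0|\le c\sigma^{-2}.
\end{equation}

\smallskip\noindent\textbf{Step 1:} We construct a field $V$, tangent to $\partial Q$, with $\partial_\nu n+\dv(nV)=0$. Define
\[
K(\xi,\eta)=\int_{\xi_0}^\xi\partial_\nu n\,\d\xi',\qquad
\Psi_0(\eta)=\int_0^\eta K(0,\eta')\,\d\eta',\qquad
\Psi_\pi(\eta)=\int_0^\eta K(\pi,\eta')\,\d\eta'.
\]
We have $\int_Qn=\pi^2/2$, and the map $(\xi,\eta)\mapsto(\pi-\xi,\pi-\eta)$ reverses the sign of $P$. Thus the integrals of $n$ over $\{P>0\}$ and $\{P<0\}$ do not depend on $\nu$. Since $n$ vanishes on the nodal line, this gives $\Psi_0(\pi)=\Psi_\pi(\pi)=0$. Take a smooth $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[\frac12,\infty)$, and set
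\[
\Psi=\Psi_0(\eta)\chi\Big(\frac\xi{\xi_0}\Big)+\Psi_\pi(\eta)\chi\Big(\frac{\pi-\xi}{\pi-\xi_0}\Big),\qquad
V=\frac1n\big(-K+\partial_\eta\Psi,\,-\partial_\xi\Psi\big).
\]
Then $\dv(nV)=-\partial_\nu n$, and the normal component of $V$ vanishes on $\partial Q$.

\smallskip\noindent\textbf{Step 2:} We show that $V$ is smooth on $[0,1)\times Q$ and that
\begin{equation}\label{Vest}
|V|\le c\sigma^{-1},\qquad|\nabla V|\le c\sigma^{-2},\qquad|\partial_\nu V|\le c\sigma^{-3}.
\end{equation}
Consider first the term $K/n$. A direct calculation gives
\[
\frac Kn=2\cos\eta\,H_1-\frac{2\nu}{1+\nu^2}H_2,\qquad H_k=P^{-2}\int_{\xi_0}^\xi P^k\,\d\xi' .
\]
Write $P=\cos\xi-\cos\xi_0=(\xi-\xi_0)\Sigma(\xi,\xi_0)$. The function $\Sigma$ is smooth on $[0,\pi]^2$, and $|\Sigma|\ge\sigma/2$ by concavity of the sine. With $\Sigma_t=\Sigma(\xi_0+t(\xi-\xi_0),\xi_0)$, we have
\[
H_k=(\xi-\xi_0)^{k-1}\Sigma^{-2}\int_0^1(t\Sigma_t)^k\,\d t ,
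\]
and $t|\Sigma_t|\le|\Sigma|$ by monotonicity of the cosine. Hence $H_k$ is smooth in $(\xi,\xi_0)$, it is $O(\sigma^{-1})$, and its first derivatives are $O(\sigma^{-2})$. By \eqref{xi0}, the term $K/n$ obeys \eqref{Vest}.

By symmetry, it remains to treat the first summand of $\Psi$. For $0\le\xi\le\xi_0$ we have $|P|\le c\xi_0^2$ and $|\nabla P|\le c\xi_0$, so
\[
\partial_\nu n=O(\xi_0^2),\qquad\partial_\eta\partial_\nu n=O(\xi_0),\qquad\partial_\nu^2n=O(1).
\]
The integrand in $\Psi_0'=-\int_0^{\xi_0}\partial_\nu n\,\d\xi$ vanishes at $\xi_0$, so one differentiation produces no boundary term. This proves the cases $i\ge1$ of
\[
|\partial_\eta^i\partial_\nu^j\Psi_0|\le c\,\xi_0^{4-i-2j},\qquad i+j\le2,\quad j\le1 .
\]
The cases $i=0$ are immediate for $\eta\le\frac\pi2$, where $\xi_0\ge\frac\pi2$. For $\eta\ge\frac\pi2$ they follow by integration from $\pi$, since $\xi_0$ is nonincreasing in $\eta$ and $\pi-\eta\le\xi_0$.

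On the support of $\chi(\xi/\xi_0)$ we have $P\ge c\xi_0^2$. There $\nabla\Psi=O(\xi_0^3)$ and $n^{-1}=O(\xi_0^{-4})$. By \eqref{xi0} and $\sigma\le\xi_0$, one more derivative of either quantity costs at most a factor $c\sigma^{-1}$ in $(\xi,\eta)$, and $c\sigma^{-2}$ in $\nu$. This proves \eqref{Vest}.

\smallskip\noindent\textbf{Step 3:} We slow down at $\nu=1$, where the nodal lines reconnect. Extend $V$ to $\T^2$ by reflection in the sides of $Q$. Since $V$ is tangent to $\partial Q$, the extension is Lipschitz for each $\nu<1$ and still solves the continuity equation.

For $\tau<\frac12$, put $t=\frac12-\tau$. Choose a smooth $\nu(\tau)\in[0,1)$ that vanishes on $[0,\frac14]$ and equals $1-\exp(-1/t)$ for small $t$. Set $\theta=\arctan\nu$ and $v=\nu'V$. With $\delta=1-\nu$, we have $|\nu'|\le c\delta t^{-2}$ and $|\nu''|\le c\delta t^{-4}$. Hence \eqref{Vest} yields
\[
|v|+|\partial_\tau v|\le c\,\delta^{1/2}t^{-4},\qquad|\nabla v|\le c\,t^{-2}\frac{\delta}{\delta+\sin^2\eta}.
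\]
In particular $|v\dv v|\le c\delta^{1/2}t^{-6}$ and $\|\nabla v\|_{L^p}\le c\,t^{-2}\delta^{1/(2p)}$. These quantities are bounded, and $v\to0$ uniformly as $\tau\to\frac12$.

For $\tau>\frac12$, set
\[
\theta(\tau)=\tfrac\pi2-\theta(1-\tau),\qquad (v^1,v^2)(\tau,\xi,\eta)=-(v^2,v^1)(1-\tau,\eta,\xi).
\]
The function $\theta$ is smooth, because all derivatives of $\nu$ vanish at $\frac12$. Properties (a)--(c) follow, the last assertion by Morrey's embedding.
\end{proof}

\subsection{The outer layer}\label{ssec:layer}

For $r\ge4$ we use the coordinates $(r,y_1,y_2)=(r,y-\frac\pi2,\beta)$, and express $a$, $\rho$, $q$ and $F$ relative to the measure $\d r\,\d y_1\d y_2$. Equations \eqref{transport} and \eqref{eigen} are invariant under this change. In this subsection $\nabla_y$ and $\dv_y$ act on $(y_1,y_2)$. For $n\ge1$, let
\[
k_n=\lceil\exp(\log^2n)\rceil,\qquad\ell_n=\frac1{n\log^2(n+1)},\qquad r_1=4,\qquad r_{n+1}=r_n+\ell_n .
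\]
Then $k_1=1$ and $r_\infty:=\lim r_n<\infty$. For every $\gamma<1$ and every $m$,
\begin{equation}\label{scales}
0\le\frac{k_{n+1}}{k_n}-1\le c_\gamma\ell_n^\gamma,\qquad\ell_n^{-1}\le c_mk_n^{1/m},
\end{equation}
since the first quantity is $O(n^{-1}\log(n+1))$ and $k_n$ grows faster than any power of $n$.

The $n$-th block is $\{r_n\le r\le r_{n+1}\}$. There let $\tau=(r-r_n)/\ell_n$, and let $(i,j)$ be $(1,2)$ for odd $n$ and $(2,1)$ for even $n$. Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $1$ on $[\frac14,\frac34]$ and vanishes near the endpoints. With $\E$ and $v$ evaluated at $(\tau,k_ny_i,k_{n+1}y_j)$, define
\[
g=c_0\E,\qquad b_i=\frac{v^1}{\ell_nk_n},\qquad b_j=\frac{v^2}{\ell_nk_{n+1}},\qquad
h_i=h_j^{-1}=\Big(\frac{k_{n+1}}{k_n}\Big)^{\chi(\tau)} .
\]
Put $s=r+c_1$ and $L=r_\infty+c_1$. The constants $c_0,c_1>0$ are fixed in Section \ref{ssec:core}. Finally, let $X=\partial_r+b\cdot\nabla_y$ and
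\[
a\nabla u\cdot\nabla u=(Xu)^2+h_1(\partial_{y_1}u)^2+h_2(\partial_{y_2}u)^2,\qquad\rho=1,\qquad q=0 .
\]
For $r\ge r_\infty$ we take $b=0$ and $h_1=h_2=1$. The function $g$ is smooth for $r<r_\infty$. Near $r=4$ we have $g=c_0\sin y$ and $a=I$.

\begin{lemma}\label{l:layer}
The matrix $a$ is uniformly elliptic and of class $C^{1-}$ in $\{r\ge4\}$. There are a bounded field $F$, with no $r$-component, and a locally bounded function $U$, with $U\ge k_n^2-c\ell_n^{-2}$ in the $n$-th block, such that \eqref{transport} and \eqref{eigen} hold in $\{4<r<r_\infty\}$.
\end{lemma}
\begin{proof}
In the $n$-th block, the $C^{0,\gamma}$ norms of $b$ and of $h_1-1$, $h_2-1$ are at most $c\ell_n^{-1}k_n^{\gamma-1}$ and $c\ell_n^{-\gamma}(k_{n+1}/k_n-1)$, respectively. These are bounded by \eqref{scales}. The functions vanish at the ends of each block and tend to zero uniformly as $n\to\infty$. This proves the first assertion.

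We have $a\nabla s=X$ and $Xs=1$. Since $g\ne0$ almost everywhere, Lemma \ref{l:flow}(b) gives
\begin{equation}\label{Xg}
Xg=-\tfrac12g\dv_yb ,
\end{equation}
which is \eqref{transport}. Whenever both modes are present in $g$, we have $h_ik_n^2=h_jk_{n+1}^2$. Hence
\[
-h_1\partial_{y_1}^2g-h_2\partial_{y_2}^2g=\Lambda(r)g,\qquad k_n^2\le\Lambda\le k_{n+1}^2 .
\]

Let $\zeta$ be a test function. Integrating by parts twice gives
\[
\int(\dv_yb)\,\partial_r(g\zeta)=\int\partial_rb\cdot\nabla_y(g\zeta).
\]
Using this, \eqref{Xg} and $gX\zeta=X(g\zeta)-\zeta Xg$, we obtain
\[
\int Xg\,X\zeta=-\frac12\int(\partial_rb+b\dv_yb)\cdot\nabla_y(g\zeta)-\frac14\int(\dv_yb)^2g\zeta .
\]
By Lemma \ref{l:flow}(c), $(\dv v)^2$ is bounded in $L^4(\T^2)$, uniformly in $\tau$. Solving a Poisson equation on $\T^2$, we write it as its mean plus the divergence of a uniformly bounded field. After rescaling,
\[
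\tfrac14(\dv_yb)^2=\overline m(r)+\dv_yF',\qquad0\le\overline m\le c\ell_n^{-2},\qquad|F'|\le c\ell_n^{-2}k_n^{-1}.
\]
Thus \eqref{eigen} holds with
\[
F=F'-\tfrac12(\partial_rb+b\dv_yb),\qquad U(s)=\Lambda(r)-\overline m(r).
\]
Moreover $|F|\le c\ell_n^{-2}k_n^{-1}$, which is bounded by \eqref{scales}.
\end{proof}

Outside $\{4<r<r_\infty\}$ we set $F=0$.

\subsection{The core}\label{ssec:core}

We now continue the construction to $\{r\le4\}$, with $U=0$ there and with the Euclidean structure of $\R^2\times\T$. Call a function or tensor \emph{invariant} if it is preserved by $y\mapsto-y$ and by $y\mapsto y+\pi$.

We use the following rule to define the coefficients. Suppose that $s$, $g/\sin y$ and a vector field $X$ are smooth and invariant in some region, and that
\begin{equation}\label{rule0}
g/\sin y>0,\qquad X\cdot\nabla s>0,\qquad\dv(g^2X)=0 .
\end{equation}
Given a smooth invariant positive definite matrix $a^\flat$, set
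\begin{equation}\label{rule}
a=a^\flat-\frac{a^\flat\nabla s\otimes a^\flat\nabla s}{a^\flat\nabla s\cdot\nabla s}+\frac{X\otimes X}{X\cdot\nabla s},\qquad
\rho=X\cdot\nabla s,\qquad q=\frac{\dv(a\nabla g)}g .
\end{equation}
Then $a$ is positive definite, $a\nabla s=X$, and $a=a^\flat$ wherever $a^\flat\nabla s=X$. The function $q$ is smooth, because its numerator is odd about each plane $y\in\pi\mathbb Z$. Hence \eqref{transport} and \eqref{eigen} hold in the region.

\begin{lemma}\label{l:core}
For suitable $c_0,c_1>0$, the data of Section \ref{ssec:layer} extend to $\{r\le4\}$ so that \eqref{transport} and \eqref{eigen} hold in $D$. In $\{r\le4\}$ the matrix $a$ is smooth and positive definite, and $\rho$ is Lipschitz and vanishes only at $Z_0=(0,0)$ and $Z_\pi=(0,\pi)$. In $\{r\le1\}$ we have $a=I$ and $q=0$. Moreover, $\Delta_{x'}s>0$ at $Z_0$ and $Z_\pi$.
\end{lemma}
\begin{proof}
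\noindent\textbf{Step 1:} The region $r\le1$. Let $\mathcal K(t,y)$ solve the heat equation on $\T$ with initial value $\delta_{\pi/2}-\delta_{-\pi/2}$, and put
\[
\G=\int_0^\infty\frac{1}{4\pi t}\exp\Big(-\frac{r^2}{4t}\Big)\mathcal K(t,y)\,\d t,\qquad\mbox{so that}\qquad-\Delta\G=\delta_{P_+}-\delta_{P_-}.
\]
On $(0,\pi)$, $\mathcal K$ is a Dirichlet heat kernel, so $\mathcal K/\sin y>0$ by the maximum principle and Hopf's lemma. Hence, away from $P_\pm$, the function $\G/\sin y$ is smooth, positive and invariant. Its $r$-derivative is negative for $r>0$, and its $x'$-Laplacian is negative at $r=0$.

Let $I_0$ be the modified Bessel function, and define
\[
g=\G,\qquad s=\frac{I_0(r)\sin y}{\G},\qquad a=I,\qquad\rho=|\nabla s|^2,\qquad q=0 .
\]
Both $\G$ and $s\G$ are harmonic away from $P_\pm$, so $\dv(\G^2\nabla s)=0$ there. Near $P_\pm$, the function $s$ is $|x-P_\pm|$ times a smooth positive function of $(x,|x-P_\pm|)$. Thus $\rho$ is Lipschitz and positive there. Since $g\nabla s=O(|x-P_\pm|^{-1})$, equation \eqref{transport} also holds across the poles.

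We have $\partial_rs>0$ for $r>0$, and $\Delta_{x'}s>0$ at $Z_0$ and $Z_\pi$. On the axis, summing the images of the two poles gives
\[
\G(0,y)=\frac1{4\pi}\int_0^\infty\frac{\sinh(yt)}{\cosh(\pi t/2)}\,\d t,\qquad|y|<\frac\pi2 .
\]
For $t>0$, the ratio $\sinh(yt)/\sin y$ has a positive derivative on $(0,\frac\pi2)$. By invariance, $Z_0$ and $Z_\pi$ are therefore the only critical points of $s$.

\smallskip\noindent\textbf{Step 2:} The region $1\le r\le2$. Keep $g=\G$ and $X=\nabla s$, with $s$ from Step 1. Fix $c_1\ge\max_{r\le2}s$. Replace $s$ by
\[
\tilde s=(1-\chi)s+\chi\,(r+c_1),
\]
where $\chi(r)$ is smooth and nondecreasing, vanishes near $1$ and equals $1$ near $2$. Then
\[
X\cdot\nabla\tilde s=(1-\chi)|\nabla s|^2+\chi\,\partial_rs+\chi'\,(r+c_1-s)\,\partial_rs>0 ,
\]
so \eqref{rule0} holds. For $r\ge2$ the new function $s$ is $r+c_1$.

\smallskip\noindent\textbf{Step 3:} The region $2\le r\le4$. The field $J=\G^2X$ has a stream function:
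\begin{equation}\label{stream}
J=\frac{\partial_y\Psi}r\,\partial_r-\frac{\partial_r\Psi}r\,\partial_y,\qquad\Psi=\int_0^yrJ_r\,\d y' .
\end{equation}
Here $\partial_y\Psi/\sin^2y$ is smooth and positive for $r>0$, and $\Psi(r,\pi)$ does not depend on $r$. Choose $c_0$ so that $\Psi_\infty=c_0^2\int_0^y\sin^2y'\,\d y'$ has the same value at $y=\pi$. Then $\Psi-\Psi_\infty$ is odd and $\pi$-periodic, and it vanishes to third order on $\pi\mathbb Z$.

With a cutoff in $2<r<3$, interpolate convexly from $(\G,\Psi)$ to $(c_0\sin y,\Psi_\infty)$. This defines $g$ and, through \eqref{stream}, a divergence-free field $J$. The field $X=J/g^2$ is smooth and has a positive radial component, so \eqref{rule0} holds. For $r\ge3$ we have $X=r^{-1}\partial_r$.

Apply \eqref{rule} in $1\le r\le4$, taking $a^\flat=I$ for $r\le3$ and
\[
a^\flat=r^{-1}(\partial_r\otimes\partial_r+\partial_\beta\otimes\partial_\beta+\partial_y\otimes\partial_y)\quad\mbox{near }r=4 .
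\]
Then $a$, $\rho$, $g$ and $s$ join smoothly to Step 1 and to the outer layer. Since $s<4+c_1$ for $r<4$, the choice $U=0$ there is consistent with $U$ being a function of $s$.
\end{proof}

\subsection{Compactly supported fields}\label{ssec:remove}

Adding $c_*\rho$ to $q$ and a constant $c_*$ to $U$ preserves \eqref{eigen}. Before this change, $q$ and $F$ are bounded and supported in a set where $\rho$ has a positive lower bound. By Young's inequality, Lemma \ref{l:layer} and \eqref{scales}, we can therefore fix $c_*$ so large that
\begin{equation}\label{coercive}
B\mbox{ is coercive on }H^1_0(M),\qquad U\ge1,\qquad U\ge\tfrac12k_n^2\ \mbox{ in the $n$-th block}.
\end{equation}
For $z\ge0$, let $f_z$ minimize $\int_0^L(f'^2+(U+z)f^2)\,\d s$ subject to $f(0)=1$. Then $f_z''=(U+z)f_z$. Also $f_z>0$ on $[0,L)$: the function $|f_z|$ is again a minimizer, and a nonnegative solution with an interior zero vanishes identically. Define $\psi_z=f_z(s)g$ in $D$ and $\psi_z=0$ in $M\setminus D$.

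\begin{proposition}\label{p:dark}
Away from $P_\pm$, the function $\psi_z$ is bounded and of class $H^1$. For every $\zeta\in C_0^\infty(M)$,
\begin{equation}\label{dark}
B(\psi_z,\zeta)+z\int_M\rho\psi_z\zeta\,\d x=\zeta(P_+)-\zeta(P_-).
\end{equation}
\end{proposition}
\begin{proof}
The function $f_z$ is bounded, and $|\nabla g|\le ck_n$ in the $n$-th block. Hence $\nabla\psi_z\in L^2(\{4<r<r_\infty\})$ by \eqref{coercive}. Let $\chi_n(r)$ decrease linearly from $1$ to $0$ across the $n$-th block. Since $|\chi_n'|\le\ell_n^{-1}\le ck_n$, we have $\chi_n\psi_z\to\psi_z$ in $H^1$ away from the poles. This proves the first assertion.

By Lemma \ref{l:sep}, identity \eqref{dark} holds for $\chi_n\zeta$. As $F\cdot\nabla\chi_n=0$, it remains to show that
\[
\int\zeta\,a\nabla\psi_z\cdot\nabla\chi_n=\int\chi_n'\,\zeta\,\big(f_z'(s)g+f_z(s)Xg\big)\longrightarrow0 .
\]
In the $n$-th block, integration by parts gives $|\int_{\T^2}g\zeta|\le ck_n^{-1}$, and \eqref{Xg} gives $\int_{\T^2}|Xg|\le c\ell_n^{-1}$. The integrals of $|f_z'|$ and of $k_n|f_z|$ across the block are bounded. The expression above is thus $O(\ell_n^{-2}k_n^{-1})$, which tends to zero.
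\end{proof}

We remove the potential by the classical Liouville transformation.

\begin{lemma}\label{l:remove}
Let $a$ be bounded and uniformly elliptic on $M$, and let $\rho,q,F$ be bounded, with $\rho>0$ almost everywhere. Assume that $B$ is coercive, and that $a=I$ and $F=0$ near $P_\pm$. Suppose that, for $z$ in a set $\mathcal Z\subset[0,\infty)$ containing $0$, functions $\psi_z\in W^{1,1}\cap L^2$ supported in $\overline D$ satisfy the conclusions of Proposition \ref{p:dark}.

Then there is a medium on $\Omega$, equal to $(a^0,\rho^0)$ outside $O$, for which \eqref{green} holds for all $z\in\mathcal Z$. It inherits from $(a,\rho)$ the local $C^{1-}$ regularity and the local positive lower bounds for the density.
\end{lemma}
\begin{proof}
Let $w\in1+H_0^1(M)$ solve $B(w,\zeta)=0$ for all $\zeta\in H^1_0(M)$. Testing with the negative part of $w$ gives $w\ge0$. By \cite[Theorems 8.20 and 8.22]{GT}, $w$ is continuous and positive in $M$. Where $a$ is continuous, the interior $L^p$ estimates \cite[Section 5.5]{Morrey} give $w\in W^{1,p}_{\rm loc}$ for all $p<\infty$, so $w\in C^{1-}_{\rm loc}$ there. Near $P_\pm$, $w$ is $C^1$.

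For $\zeta\in C_0^\infty(M)$,
\[
\int_Mw^2a\nabla(\psi_z/w)\cdot\nabla\zeta\,\d x=B(\psi_z,w\zeta)-B(w,\psi_z\zeta),
\]
and the last term vanishes. Both test functions are admissible by mollification, since $w$ is $C^1$ near the poles. Thus $\psi_z/w$ solves the equation without potential in the medium $(w^2a,w^2\rho)$, with the source $w(P_+)\delta_{P_+}-w(P_-)\delta_{P_-}$. Taking $z=0$ and $\zeta=1$ near $\overline D$ gives $w(P_+)=w(P_-)$.

Since $O$ is connected, the solid torus $\overline M$ has a smooth embedding in $O$ that sends $P_+,P_-$ to $x_1,x_2$. Push the medium $(w^2a,w^2\rho)$ forward by this embedding. Join it to $(a^0,\rho^0)$ by a cutoff that is compactly supported in the image of $M$ and equals one near the image of $\overline D$. Let $\tilde\psi_z$ be the image of $\psi_z/(w\,w(P_+))$, extended by zero.

The eigenfunctions $\varphi_j$ of the new medium are $C^1$ near $x_1$ and $x_2$. We may therefore test the equations for $\tilde\psi_z$ and $\varphi_j$ against each other, which gives
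\[
(\mu_j+z)(\tilde\psi_z,\varphi_j)=\varphi_j(x_1)-\varphi_j(x_2).
\]
Hence $G_{x_1,z}-G_{x_2,z}=\tilde\psi_z$, and this function vanishes outside $O$.
\end{proof}

\section{The proofs of the main theorems}\label{sec:proof}

\subsection{The proof of Theorem \ref{t1}}

\begin{proof}
\noindent\textbf{Step 1:} Case (i). Apply Lemmas \ref{l:layer} and \ref{l:core}, Proposition \ref{p:dark}, and Lemma \ref{l:remove} with $\mathcal Z=[0,\infty)$. This gives \eqref{green}, with $S$ the image of $\{Z_0,Z_\pi\}$.

\medskip\noindent\textbf{Step 2:} Case (ii). We change the core of Lemma \ref{l:core} near $Z_0$, and by invariance near $Z_\pi$, using homogeneous solutions of Serrin type \cite{Serrin}. Take spherical coordinates $(\varrho,\vartheta)$ about $Z_0$ with $y=\varrho\cos\vartheta$, and let $Y=1-\frac53\cos^2\vartheta$.

The functions $\G$ and $(s-s(Z_0))\G$ are harmonic, axisymmetric and odd in $y$, and $\Delta_{x'}s(Z_0)>0$. Hence, for some $c',c''>0$,
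\[
\G=c'y\,(1+O(\varrho^2)),\qquad s=s(Z_0)+c''\varrho^2Y+O(\varrho^4).
\]
The stream function $\Psi$ in \eqref{stream} is $r^2y^3$ times a smooth positive function. With a radial cutoff in $\delta<\varrho<2\delta$, replace $g$, $s$ and $\Psi$ by their leading terms for $\varrho\le\delta$, and put $X=J/g^2$. For the leading terms, $X\cdot\nabla s=|\nabla s|^2\ge c\varrho^2$. The error in this quantity is $O(\delta^4)$ in the shell, so \eqref{rule0} holds there for small $\delta$.

In $\varrho\le\delta$ the data now have the form
\[
s=s(Z_0)+A_1Y,\qquad g=A_2\cos\vartheta,\qquad
J=\frac{\cos^2\vartheta}{\varrho^2}\Big(A_3Y\partial_\varrho+\frac{A_3'}{10}\nabla_{\mathbb S^2}Y\Big),
\]
where $A_1,A_2,A_3$ are positive multiples of $\varrho^2,\varrho,\varrho^5$. Since
\[
\dv_{\mathbb S^2}(\cos^2\vartheta\,\nabla_{\mathbb S^2}Y)=-10\cos^2\vartheta\,Y,
\]
the field $J$ is divergence free for any choice of $A_3(\varrho)$. Moreover,
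\[
X\cdot\nabla s=\frac{1}{\varrho^2A_2^2}\Big(A_1'A_3Y^2+\frac{A_1A_3'}{10}|\nabla_{\mathbb S^2}Y|^2\Big),
\]
and $Y$ and its gradient have no common zero. So \eqref{rule0} holds for $\varrho>0$ whenever the $A_i$ and their derivatives are positive. Keeping this property, alter the $A_i$ inside $\varrho<\delta$ so that, near $0$,
\[
A_1=\varrho,\qquad A_2=\varrho^{2/5},\qquad A_3=\varrho^{14/5}.
\]

Apply \eqref{rule} with $a^\flat=I$ for $\varrho\ge\delta$. Near $Z_0$, let $a^\flat$ have eigenvalue $1$ in the radial direction and $\frac7{25}$ in the tangential directions. There $a^\flat\nabla s=X$, and $\dv(a^\flat\nabla g)=0$ because $\frac25\cdot\frac75=2\cdot\frac7{25}$. Consequently, near $Z_0$,
\[
a=a^\flat,\qquad q=0,\qquad\rho=Y^2+\tfrac7{25}|\nabla_{\mathbb S^2}Y|^2 .
\]
Thus $a$ is bounded and uniformly elliptic, $\rho$ is bounded above and below, and both are smooth near $Z_0$ except at that point. Since $g$ is bounded and $\nabla g=O(\varrho^{-3/5})$, we have $g\in H^1$ near $Z_0$, and \eqref{transport} and \eqref{eigen} hold across it. Section \ref{ssec:remove} now applies unchanged and gives \eqref{green}.

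\medskip\noindent\textbf{Step 3:} The time-dependent fields. By \eqref{laplace}, for $p>0$,
\[
\widehat u_1(p)-\widehat u_2(p)=\widehat\lambda(p)\big(G_{x_1,p^\alpha}-G_{x_2,p^\alpha}\big).
\]
This vanishes in $\Omega\setminus O$, and the Laplace transform is injective.
\end{proof}

\begin{remark}
Step 3 also applies to the wave equation, with $z=p^2$. In addition, remove from $\Omega$ the image of $\{r\le1\}$. On the remaining connected set the coefficients are $C^{1-}$ and $\rho$ has a positive lower bound. There, for $\lambda\neq0$, the difference $u_1-u_2$ is a nonzero solution of the homogeneous equation on $t>0$. It starts from zero and vanishes outside $O$ for all times. Thus zero initial data do not restore unique continuation in time-independent H\"older media.
\end{remark}

\begin{remark}\label{rmk:open}
The level sets of $s$ change from two spheres to a torus at $Z_0$ and $Z_\pi$. Since $\rho=a\nabla s\cdot\nabla s$, such a change forces $\rho$ to vanish if $s$ is $C^1$. This is the origin of the set $S$. We do not know whether \eqref{green} is possible with $a,\rho$ H\"older continuous everywhere and $\inf\rho>0$.
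\end{remark}

\subsection{The proof of Theorem \ref{t2}}

\begin{proof}
Start from the smooth core of Lemma \ref{l:core} and the functions $\psi_0,\psi_1$ of Proposition \ref{p:dark}. We make $\rho$ positive while keeping these two solutions. The variational equations for $f_0$ and $f_1$ give
\[
f_0f_1'-f_1f_0'=-\int_s^Lf_0f_1<0 .
\]
Thus $\Phi=\psi_1/\psi_0=(f_1/f_0)(s)$ is smooth and positive near $Z_0$ and $Z_\pi$. At these points $\nabla\Phi=0$ and $\Delta_{x'}\Phi<0$. Near them, given the equation for $\psi_0$, the equation for $\psi_1$ is equivalent to
\begin{equation}\label{ratio}
\dv(\psi_0^2a\nabla\Phi)=\rho\psi_0^2\Phi .
\end{equation}

Let $\Pi={\rm diag}(1,1,0)$. Let $\chi$ be an invariant cutoff, equal to one near $Z_0$ and $Z_\pi$ and supported close to them. For small $\varepsilon>0$, set
\[
a_\varepsilon=a-\varepsilon\chi\Pi,\qquad
\rho_\varepsilon=\rho-\varepsilon\frac{\dv(\psi_0^2\chi\Pi\nabla\Phi)}{\psi_0^2\Phi},\qquad
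q_\varepsilon=q-\varepsilon\frac{\dv(\chi\Pi\nabla\psi_0)}{\psi_0}.
\]
The corrections are smooth, since $\psi_0/\sin y$ is smooth and positive on the support of $\chi$, and $\Pi$ involves only $x'$-derivatives. The equation for $\psi_0$ and \eqref{ratio} hold with the new coefficients.

The function $(\rho_\varepsilon-\rho)/\varepsilon$ does not depend on $\varepsilon$, and it equals $-\Delta_{x'}\Phi/\Phi>0$ at $Z_0$ and $Z_\pi$. Hence $\inf\rho_\varepsilon>0$ for small $\varepsilon$. Ellipticity and coercivity also persist. Lemma \ref{l:remove} with $\mathcal Z=\{0,1\}$ gives a medium of the required regularity in which $\tilde\psi_z=G_{x_1,z}-G_{x_2,z}$ vanishes outside $O$ for $z=0,1$.

Put $u_0=\tilde\psi_1-\tilde\psi_0=-\mathcal R_1\tilde\psi_0\in H^1_0(\Omega)$, and
\[
u=E_{\alpha,1}(t^\alpha)\tilde\psi_1-\tilde\psi_0 .
\]
Since $\partial_t^\alpha E_{\alpha,1}(t^\alpha)=E_{\alpha,1}(t^\alpha)$, the function $u$ solves \eqref{ibvp} with source $\lambda(\delta_{x_1}-\delta_{x_2})$ and initial value $u_0$. It is therefore the difference of the two solutions in the theorem, and it vanishes outside $O$.
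\end{proof}

\subsection{The proof of Theorem \ref{t3}}

We recall some function theory \cite[Chapter 1]{dB}, \cite[Chapter 6]{RR}. A holomorphic function $h\not\equiv0$ in a right half-plane is of \emph{bounded type} if it is a quotient of bounded holomorphic functions. Its \emph{mean type} $\limsup_{x\to+\infty}x^{-1}\log|h(x)|$ is then finite, and mean types add under multiplication. Krein's theorem states that an entire function of bounded type in both complementary half-planes has exponential type equal to the larger of its two mean types.

\begin{proof}
The difference $u=u_1-u_2$ solves \eqref{ibvp} with some $u_0$, distinct points $x_k$ and strengths $\lambda_k$, which we may take real. We must show that $u_0=0$ and that all $\lambda_k=0$.

\medskip\noindent\textbf{Step 1:} We show that $u=0$ in $\omega\times(0,T)$. This is the memory effect used in \cite{KJ,HJKSZ}. For $\chi\in C_0^\infty(T-\epsilon,T)$, let $u_\chi=\int u\chi\,\d t$ and $v_\chi=\langle\partial_t^\alpha u,\chi\rangle\in H$. Comparing coefficients gives
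\[
u_\chi=\sum_k\Big(\int\lambda_k\chi\,\d t\Big)G_{x_k}-\A^{-1}(\rho v_\chi).
\]
So $\A u_\chi=-\rho v_\chi$ in $\omega$, and hence $v_\chi=0$ there. It follows that, in $\omega$ and for $T-\epsilon<t<T$,
\[
t^{-\alpha}u_0+\alpha\int_0^{T-\epsilon}(t-\tau)^{-1-\alpha}u(\tau)\,\d\tau=0 .
\]
By analyticity this holds for all $t>T-\epsilon$. Multiply by $t^\alpha$ and expand in powers of $1/t$. All moments of $u$ over $(0,T-\epsilon)$ then vanish in $\omega$, which proves the claim.

Put $z=p^\alpha$ and $l_k(p)=p^{1-\alpha}\widehat\lambda_k(p)$. By \eqref{laplace}, we obtain
\begin{equation}\label{small}
\mathcal R_zu_0+\sum_kl_k(p)G_{x_k,z}=O\big(|p|e^{-T\Re p}\big)\quad\mbox{in }L^2(\omega;\rho\,\d x),\qquad\Re p\ge1 .
\end{equation}

\medskip\noindent\textbf{Step 2:} We eliminate the strengths. The functions $G_{x_k}$ are linearly independent on $\omega$. Indeed, a combination that vanishes there vanishes in $\Omega\setminus\{x_k\}$ by unique continuation, and each $G_{x_k}$ is unbounded only at its own pole. Choose real $\zeta_1,\dots,\zeta_N\in H$, vanishing outside $\omega$, such that
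\[
\mathcal D(z)=\det\big[(G_{x_k,z},\zeta_i)\big]_{i,k}
\]
is nonzero at $z=0$. Define meromorphic functions $m_k(z)$ by requiring that
\[
W(z)=\mathcal R_zu_0+\sum_km_k(z)G_{x_k,z}
\]
satisfy $(W(z),\zeta_i)=0$ for all $i$.

Every pairing that occurs here has the form $\sum_jc_j/(\mu_j+z)$, with real $c_j$ and $\sum|c_j|/\mu_j<\infty$. It is thus bounded in $\Re z>0$. It is also of bounded type as a function of $\kappa=\sqrt z$ in $\Re\kappa>0$, because $\kappa/(\mu_j+\kappa^2)$ has positive real part. Cramer's rule and \eqref{small} give
\begin{equation}\label{cramer}
\mathcal D(p^\alpha)\big(l_k(p)-m_k(p^\alpha)\big)=O\big(|p|e^{-T\Re p}\big).
\end{equation}
Since $\mathcal D$ is bounded and has finite mean type in $z$, and $\alpha<1$, the function $\mathcal D(p^\alpha)$ has mean type zero in $p$.

If $u_0=0$, then $m_k=0$, and \eqref{cramer} shows that $\widehat\lambda_k$ is zero or has mean type at most $-T$. The Paley--Wiener theorem then gives $\lambda_k=0$ on $(0,T)$. So far only unique continuation for $\A$ has been used, and it holds for every $a$ when $d=2$ \cite{AM}. This proves the last part of the theorem. It remains to show that $u_0=0$ when $a$ is Lipschitz.

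\medskip\noindent\textbf{Step 3:} We show that $W$ and the $m_k$ are entire. Let $\zeta\in H$ vanish outside $\omega$. The function $\mathcal D(z)(W(z),\zeta)$ is bounded and holomorphic in $\Re z>0$. By \eqref{small} and \eqref{cramer}, it decays faster than any exponential on the positive axis, so it is zero. Hence $W(z)=0$ in $\omega$ for all $z$. Moreover,
\begin{equation}\label{coef}
(\mu_j+z)(W(z),\varphi_j)=(u_0,\varphi_j)+\sum_km_k(z)\varphi_j(x_k).
\end{equation}
Suppose that $(W,m_1,\dots,m_N)$ has a pole at $z_0$, with leading Laurent coefficient $(W^*,m^*)\neq0$. By \eqref{coef},
\[
W^*=\sum_km_k^*G_{x_k}-z_0\A^{-1}(\rho W^*).
\]
So $\A W^*+z_0\rho W^*=0$ away from the $x_k$, and $W^*=0$ in $\omega$. Unique continuation for Lipschitz principal coefficients and bounded complex potentials \cite[Theorem 17.2.6]{Hormander} gives $W^*=0$. Then $m^*=0$ as well, a contradiction.

\medskip\noindent\textbf{Step 4:} We conclude. By \eqref{cramer}, the function $l_k(p)-m_k(p^\alpha)$ is zero or has mean type at most $-T$. Hence $m_k$ grows at most polynomially on the positive axis. The even entire function $m_k(\kappa^2)$ is of bounded type in both half-planes $\pm\Re\kappa>0$, so by Krein's theorem it has exponential type zero. Since it is polynomially bounded on the real line, the Phragm\'en--Lindel\"of principle shows that it is a polynomial.

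Suppose that the $m_k$ are not all zero. Let $n$ be their largest degree, and let $d_k$ be the coefficient of $z^n$ in $m_k$. Subtracting from \eqref{coef} its value at $z=-\mu_j$ gives
\[
(W(z),\varphi_j)=\sum_k\frac{m_k(z)-m_k(-\mu_j)}{z+\mu_j}\varphi_j(x_k).
\]
Thus the numbers $\sum_kd_k\varphi_j(x_k)$ are the coefficients of some $v\in H$. If $n\ge1$, then $v$ is the Taylor coefficient of $z^{n-1}$ in $W$. If $n=0$, then $v=-u_0$. It follows that $\sum_kd_kG_{x_k}=\A^{-1}(\rho v)$ is bounded, which forces all $d_k=0$. This is a contradiction. Hence all $m_k=0$, and \eqref{coef} at $z=-\mu_j$ gives $u_0=0$.
\end{proof}

\section{Conclusion}
In three dimensions, a Lipschitz diffusion matrix guarantees that point sources and the initial condition are identifiable from \textit{a posteriori} data, and no smaller H\"older exponent does. The failure is not tied to one frequency or one release history: two sources can give the same exterior field for every strength and every fractional order. It remains open whether this can happen with zero initial data in a H\"older medium of uniformly positive density, and whether it can happen for scalar diffusivities with H\"older exponent below one half.

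\end{document}
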